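\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\B}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\pr}{\mathbb P}
\newcommand{\ex}{\mathbb E}
\newcommand{\bfd}{\mathbf d}
\newcommand{\bfg}{\mathbf g}
\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\widetilde O}
\DeclareMathOperator{\logit}{logit}

\title{Subgraph probabilities in random graphs with specified degrees,\\
up to the Erd\H{o}s--Gallai boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\G(n,\bfd)$ be uniformly distributed on the simple graphs with degree
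sequence $\bfd$. Let $\Delta$ be the maximum degree, and let $s$ be the least
slack in a bilinear form of the Erd\H{o}s--Gallai inequalities. We prove that if
$\Delta=o(s)$, then the probability of every edge and of every non-edge is given
by the maximum entropy matrix, with relative error $O(\Delta/s)$. The condition
and the error term are best possible in terms of $\Delta/s$. Nothing else is
assumed about the density, the minimum degree or the spread of the degrees. The
estimate persists after conditioning on large sets of edges and non-edges, and
it yields subgraph probabilities. It covers the whole range of the asymptotic
formula of Gao and Ohapkin, with a smaller error. It also covers dense sequences
and sequences very close to those of threshold graphs.
\end{abstract}

\section{Introduction}

Let $\G(n,\bfd)$ be drawn uniformly from the simple graphs on $[n]$ with degree
sequence $\bfd=(d_1,\dots,d_n)$. Many arguments about this random graph start
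from an estimate for the probability that a pair $uv$ is an edge, often after
other pairs have been exposed. Write $M$ for the sum of the degrees, $\Delta$
for the largest degree, and $J$ for the sum of the $\Delta$ largest degrees. Gao
and Ohapkin~\cite{GO} proved that if $J=o(M)$ then, uniformly over all pairs,
\begin{equation}\label{eq:GO}
\pr(uv\in\G(n,\bfd))=(1+o(1))\frac{d_ud_v}{M+d_ud_v},
\end{equation}
and they gave a conditional version of this formula.

The range of \eqref{eq:GO} cannot be enlarged. Summing it over $v$, with
$d_u=\Delta$, gives $\sum_v\Delta d_v^2/(M+\Delta d_v)=o(M)$. By convexity this
sum is at least $J^2/(M+J)$, so $J=o(M)$. For other sequences a different
formula is needed. The natural candidate is the maximum entropy matrix, which is
known to be correct for well-behaved dense sequences. Our aim is to find out how
far it remains correct, and the answer is as follows.
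\begin{center}
The maximum entropy matrix gives every edge probability asymptotically once the\\
Erd\H{o}s--Gallai inequalities hold with slack much larger than the maximum degree.
\end{center}

We need some notation. Let $D_k=D_k(\bfd)$ be the sum of the $k$ largest entries
of $\bfd$, with $D_k=M$ for $k\ge n$. The Erd\H{o}s--Gallai inequalities can be
written as $M-D_k-D_l+kl\ge k$ for $k\le l$. We define the \emph{slack} of
$\bfd$ by
\[
s=s(\bfd)=\min_{0\le k,l\le\Delta}\ \{M-D_k-D_l+kl\}.
\]
Thus $M-2J\le s\le M-J$. For a graph $F$ on $[n]$, consider the symmetric
matrices with entries in $[0,1]$ and row sums $\bfd$ that vanish on the diagonal
and on the edges of $F$. The \emph{maximum entropy matrix} $p(\bfd,F)$ is the
one that maximises $\sum_{i,j}\operatorname{Ent}(p_{ij})$, where
$\operatorname{Ent}(x)=-x\log x-(1-x)\log(1-x)$. Put $\logit x=\log(x/(1-x))$.
If some feasible matrix has all its remaining entries in $(0,1)$, then $p$ is
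the unique feasible matrix for which $\logit p_{ij}$ has the form $x_i+x_j$ on
those entries.

As in~\cite{GO}, a graph $H$ on $[n]$ has $e(H)$ edges, degree sequence $\bfd^H$
and maximum degree $\Delta(H)$. The events $H^+$ and $H^-$ say that $\G(n,\bfd)$
contains all, respectively none, of its edges. For $A\subseteq[n]$ we write
$d(A)=\sum_{i\in A}d_i$ and $\overline A=[n]\setminus A$. The constants implied
by $O(\cdot)$ in our theorems are absolute.

\subsection{Main results}

\subsubsection{Subgraph probabilities}

We begin with conditional edge probabilities.

\begin{thm}\label{thm:main}
There is an absolute constant $c>0$ with the following property. Let $M$ be
even, let $H_1$ and $H_2$ be edge-disjoint graphs on $[n]$, and suppose that
$\bfd'=\bfd-\bfd^{H_1}$ is nonnegative and nonzero. Put
\[
F=H_1\cup H_2,\qquad f=\Delta(F)+1.
\]
If $D_f(\bfd')\le c\,s(\bfd')$, then some graph with degree sequence $\bfd$
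contains $H_1$ and avoids $H_2$. Moreover, with $p=p(\bfd',F)$ and
$\eps=(\Delta(\bfd')+f)/s(\bfd')$, every pair $uv\notin F$ satisfies
\begin{align*}
\pr(uv\in\G(n,\bfd)\mid H_1^+,H_2^-)&=(1+O(\eps))\,p_{uv},\\
\pr(uv\notin\G(n,\bfd)\mid H_1^+,H_2^-)&=(1+O(\eps))\,(1-p_{uv}).
\end{align*}
\end{thm}

Without conditioning we have $f=1$, and only the ratio $\Delta/s$ remains.

\begin{cor}\label{cor:main}
Let $\bfd$ be graphical with $1\le\Delta\le cs$, and let $p=p(\bfd,\emptyset)$.
Then for all $u\ne v$,
\[
\logit\pr(uv\in\G(n,\bfd))=\logit p_{uv}+O(\Delta/s).
\]
In particular, $\pr(uv\in\G(n,\bfd))\sim p_{uv}$ uniformly over all pairs
whenever $\Delta=o(s)$.
\end{cor}

\begin{remark}
Let $M'=M-2e(H_1)$. The conditional formula in~\cite[Corollary 2]{GO} assumes
$J+\Delta\cdot\Delta(H_2)=o(M')$ and a further bound on $e(H_2)$. We have
$s(\bfd')\ge M'-2J$ and $D_f(\bfd')\le J+\Delta(\Delta(H_2)+1)$, so
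Theorem~\ref{thm:main} applies throughout that range. There its error is
$O((\Delta+\Delta(H_2))/M')$, whereas the error bound in~\cite[Theorem 1]{GO}
has order at least $(J+\Delta\cdot\Delta(H_2))/M'$. Larkin, McKay and
Tian~\cite{LMT} refined the switching arguments of~\cite{GO,McKay}, with the
same main term as~\cite{GO}. They removed the bound on $e(H_2)$, and their error
terms depend on the pair $uv$. For this reason their results also apply to some
individual pairs in sequences of small slack, which we do not treat.
\end{remark}

\begin{remark}
The connection between $\G(n,\bfd)$ and maximum entropy was established for
dense sequences by Chatterjee, Diaconis and Sly~\cite{CDS} and by Barvinok and
Hartigan~\cite{BH}. Isaev and McKay~\cite{IM} obtained subgraph probabilities
for \emph{tame} sequences, those with all $p_{ij}$ ($i\ne j$) bounded away from
$0$ and $1$. Liebenau and Wormald~\cite{LW} obtained very precise edge
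probabilities for near-regular sequences. Recently Mehrdad~\cite{Meh} proved
closeness to the maximum entropy model in the normalised cut metric without
tameness, when $M\gg n\log n\log(2+M/n)$; this does not control individual
pairs. Corollary~\ref{cor:main} has a relative error for every pair. It allows
bounded degrees, and it allows probabilities near $0$ and near $1$ in the same
graph.
\end{remark}

For several edges, the only first-order correction to independence comes from
the use of degree at shared vertices.

\begin{thm}\label{thm:joint}
Let $\bfd$ be a graphical sequence of positive integers and let
$p=p(\bfd,\emptyset)$. Let $H$ be a graph with $d_i^H\le d_i$ for all $i$. If
$e(H)\Delta\le cs/4$, then
\[
\pr(H^+)=\exp\Big(O\Big(\frac{e(H)^2\Delta}{s}\Big)\Big)
\prod_{ij\in H}p_{ij}\ \prod_{i=1}^n\prod_{k=0}^{d_i^H-1}\Big(1-\frac{k}{d_i}\Big).
\]
\end{thm}

\subsubsection{Sharpness}

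One might hope that the maximum entropy matrix is asymptotically correct for all
degree sequences, or at least when $\Delta=o(n)$. The next theorem refutes this.
It also shows that Corollary~\ref{cor:main} is optimal in terms of $\Delta/s$.
Write $P_{uv}=\pr(uv\in\G(n,\bfd))$.

\begin{thm}\label{thm:sharp}
\begin{enumerate}
\item[(a)] There is a constant $C$ such that, for every even $s\ge C$ and every
integer $\Delta\ge C\sqrt s$, some graphical sequence with slack $s$ and maximum
degree $\Delta$ satisfies
\[
\logit p_{12}-\logit P_{12}\ge\log\Big(1+\frac{\Delta}{3s}\Big).
\]
\item[(b)] For every $\kappa>0$ there are graphical sequences with $s\to\infty$
and $\Delta/s\to\kappa$ for which $P_{12}$ and $p_{12}$ have different limits.
\item[(c)] There are graphical sequences of positive integers with
$\Delta=O(\sqrt n)$ for which $P_{12}$ and $p_{12}$ have different limits.
\end{enumerate}
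\end{thm}

This is a worst-case statement. We do not claim that the formula fails for every
sequence with $s=O(\Delta)$, and we give no formula for such sequences.

\subsection{Degree sequences satisfying $\Delta=o(s)$}

In these examples the degrees are positive with even sum, $\delta$ is the
minimum degree, and $\kappa>0$ is fixed.
\begin{itemize}
\item Suppose $J\le(\frac12-\kappa)M$ and $\Delta=o(M)$. Then $s\ge2\kappa M$,
and the error is $O(\Delta/M)$.
\item Suppose $(\Delta+\delta)^2\le(4-\kappa)\delta n$. For $k\le l\le\Delta$ we
have $M-D_k-D_l+kl\ge(n-l)\delta-l(\Delta-l)$. Hence
$s\ge\delta n-(\Delta+\delta)^2/4$, and the error is $O(\Delta/(\delta n))=o(1)$.
\item Every tame sequence has $s=\Omega(n^2)$, because $n-\Delta=\Omega(n)$ and
$M-D_k-D_l+kl$ is at least the sum of an $(n-k)\times(n-l)$ submatrix of $p$.
The error is $O(1/n)$.
\item Suppose that at least $\Delta$ vertices have degree $\Delta$, the other
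degrees being arbitrary. Then $s=M-\Delta^2\ge n-\Delta$, so $\Delta=o(n)$
suffices. Such sequences are given in~\cite[Section 1.2]{GO} as examples where
$J=o(M)$ fails. They may have $J\sim M$.
\item Let $d_i=\min\{n-K,\max\{K,n-i\}\}$ with $K\le n/3$. Apart from $2K$
entries, this is within one of the degree sequence of a threshold graph. For
$k,l\le\Delta$,
\[
M-D_k-D_l+kl=\tfrac12(n-k-l)(n-k-l-1)+K+t_k+t_l,
\]
where $t_k=\sum_{i\le\min\{k,K\}}(K-i)$. So $K^2/2\le s\le K^2$, and
$K\gg\sqrt n$ suffices. Here $s/M$ can be almost as small as $1/n$.
\end{itemize}

Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:sharp}. In
Section~\ref{sec:reduce} we deduce Theorems~\ref{thm:main} and~\ref{thm:joint}
from Proposition~\ref{prop:main}, whose proof occupies
Sections~\ref{sec:near}--\ref{sec:final}.

\section{Proof of Theorem~\ref{thm:sharp}: sharpness}\label{sec:sharp}

Let $2\le b\le\Delta$, let $r\ge2$ be even, and put $\ell=\Delta+b+r$. Take
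$d_1=\Delta$, $d_2=b$, and $\ell$ vertices of degree one. The minimum defining
$s$ is attained at $k=l=2$, and $s=r+4$. There are $\ell!/(\Delta!\,b!\,r!!)$
graphs without the edge $12$, and $\ell!/((\Delta-1)!\,(b-1)!\,(r+2)!!)$ with
it. Therefore
\begin{equation}\label{eq:true}
\frac{P_{12}}{1-P_{12}}=\frac{\Delta b}{r+2}.
\end{equation}
Let $x=p_{12}$. By symmetry the other entries of $p$ are $(\Delta-x)/\ell$,
$(b-x)/\ell$ and $(r+2x)/(\ell(\ell-1))$. The relation
$\logit p_{12}+\logit p_{34}=\logit p_{13}+\logit p_{24}$ becomes
\begin{equation}\label{eq:ent}
\frac{x}{1-x}=\frac{(\Delta-x)(b-x)(\ell(\ell-1)-r-2x)}{(\ell-\Delta+x)(\ell-b+x)(r+2x)}.
\end{equation}

For (a), take $b=\min\{\Delta,r\}$. The ratio of \eqref{eq:ent} to
\eqref{eq:true} is
\[
\frac{\ell^2}{(\ell-\Delta)(\ell-b)}\,(1+O(1/b))
\ge\Big(1+\frac{\Delta}{2r}\Big)(1-O(1/b))\ge1+\frac{\Delta}{3s}
\]
when $C$ is large.

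For (b), take $b=2$ and let $r\to\infty$ with $\Delta/r\to\kappa$. Then
$P_{12}\to2\kappa/(1+2\kappa)$, and $x$ tends to the root in $(0,1)$ of
$x/(1-x)=\kappa(1+\kappa)(2-x)$. The first limit does not satisfy this equation.

For (c), take a graph from (b) and add a clique of $\ell$ new vertices. Join the
clique to all old vertices, and attach $\ell$ new leaves to each of its
vertices. Now $\Delta=O(\sqrt n)$. The degree sum of the clique forces every
feasible matrix to equal $1$ inside the clique and between the clique and the
old vertices. It also forces the new leaves to be joined only to the clique. So
$P_{12}$ and $p_{12}$ are unchanged.\qed

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:joint}}\label{sec:reduce}

An \emph{instance} is a pair $\I=(\bfd,F)$, where $\bfd$ is a nonnegative
integer vector with even sum and $F$ is a graph on $[n]$. A pair $ij$ is
\emph{allowed} if $i\ne j$ and $ij\notin F$. Let $F[i]$ be the set of $j$ for
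which $ij$ is not allowed, so that $|F[i]|\le f=\Delta(F)+1$. A
\emph{realisation} of $\I$ is a graph with degree sequence $\bfd$ whose edges
are allowed. Let $N(\I)$ be the number of realisations, and let $P_{ij}(\I)$ be
the proportion of them that contain $ij$. The \emph{distance} between $(\bfd,F)$
and $(\bfg,F')$ is $\|\bfd-\bfg\|_1+|F\triangle F'|$.

Call $(\bfd,F)$ \emph{$\eta$-good} if all degrees are positive and
$D_f\le\eta s$. For such an instance put
\[
m=\Delta+f,\qquad \eps=m/s.
\]
Since $m\le D_f+1$, we have $\eps\le2\eta$.

\begin{prop}\label{prop:main}
There is an absolute constant $c\in(0,1)$ such that every $c$-good instance
$\I=(\bfd,F)$ has a realisation and satisfies the following.
\begin{enumerate}
\item[(a)] $\logit P_{ij}(\I)=\logit p_{ij}(\bfd,F)+O(\eps)$ for every allowed $ij$.
\item[(b)] Let $\I'=(\bfg,F')$ be within distance $3$ of $\I$. If $ij$ is
allowed in both instances and $g_ig_j>0$, then
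$P_{ij}(\I')/(g_ig_j)=e^{O(\eps)}P_{ij}(\I)/(d_id_j)$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $H_1^+$ and $H_2^-$, the graph $\G(n,\bfd)\setminus H_1$ is a uniform
realisation of $(\bfd',F)$. At a vertex with $d_i'=0$, both the edge
probabilities and the entries of $p$ vanish. Deleting these vertices preserves
$s$ and does not increase $f$ or $D_f$. Now apply
Proposition~\ref{prop:main}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:joint}]
Order the edges of $H$, let $H_k$ consist of the first $k$ of them, and put
$\I_k=(\bfd-\bfd^{H_k},H_k)$. Its slack is at least $s-2e(H)\ge s/2$. Once
vertices of degree zero are deleted, $\I_k$ is therefore $c$-good with
$\eps=O(\Delta/s)$. Consecutive instances are at distance $3$. If $ij$ is edge
number $k+1$, then $k$ applications of Proposition~\ref{prop:main}(b) and one of
(a) give
\[
P_{ij}(\I_k)=e^{O((k+1)\Delta/s)}\,p_{ij}\,
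\frac{(d_i-d_i^{H_k})(d_j-d_j^{H_k})}{d_id_j}.
\]
Multiply these estimates.
\end{proof}

\subsection{Proof techniques: old and new}

Edge probabilities are determined by ratios of the numbers $N(\I)$ for
neighbouring instances. We show that these ratios, suitably normalised, barely
change when the instance is perturbed (Section~\ref{sec:stable}). It follows
that $\logit P_{ij}$ is close to a sum $x_i+x_j$. An electrical network estimate
then compares $P$ with $p$ (Section~\ref{sec:final}). Both steps assume that the
sum form is already known up to an error of $1$. We remove this assumption by
moving to the given instance from a regular one in small steps.

Switchings for edge probabilities go back to McKay~\cite{McKay}. The joint study
of ratios and edge probabilities through a contraction is due to Liebenau and
Wormald~\cite{LW}, and our treatment of light vertices follows their idea.
Lemma~\ref{lem:couple} uses the decomposition into alternating trails familiar
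from the switch chain~\cite{KTV}. A related coupling along one trail was given
by Chen and Gu~\cite{CG}, and related influence bounds for matchings of fixed
size by Alimohammadi, Anari, Shiragur and Vuong~\cite{AASV}.

The main new difficulty is that, near the Erd\H{o}s--Gallai boundary, changing
one edge may require a switching of unbounded length. The errors along such a
switching must still add up to $O(\eps)$. The blocks of Lemma~\ref{lem:cover}
achieve this by charging $O(1/s)$ to each of $O(m)$ vertices.

\section{Nearby instances}\label{sec:near}

We use a small constant $\theta>0$, and a constant $\eta>0$ that is sufficiently
small in terms of $\theta$. Until Section~\ref{sec:final}, the constants in $O$,
$\Omega$ and $\asymp$ depend on neither of them.

Fix an $\eta$-good instance $(\bfd,F)$, called the \emph{centre}. The symbols
$s,f,m,\eps,P_{ij}$ refer to it. An instance is \emph{$r$-near} if it is within
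distance $r$ of the centre, where always $1\le r\le2\log^2(1/\eps)$. We write
$\tO(x)$ for a quantity of absolute value at most $C(\theta)r^{O(1)}x$. By the
choice of $\eta$, any term $\tO(\eps)$ is as small as we wish in terms of
$\theta$.

Sums over pairs run over allowed ordered pairs. For $A,B\subseteq[n]$ let
$\Gamma(A,B)$ count the allowed pairs in $A\times B$, and put
$s(A,B)=M-d(A)-d(B)+\Gamma(A,B)$. If $X$ is the adjacency matrix of a
realisation, or if $X=P$, then
\begin{equation}\label{eq:slack}
s(A,B)=\sum_{A\times B}(1-X_{ij})+\sum_{\overline A\times\overline B}X_{ij}.
\end{equation}

\begin{lemma}\label{lem:slack}
The following hold for any instance, with its own parameters.
\begin{enumerate}
\item[(a)] If $|A|,|B|\le\Delta+3f$, or if $A=B$, then $s(A,B)\ge s-6D_f$.
\item[(b)] If $s\ge7D_f$, then there is a realisation.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In the first case put $k=\min\{|A|,\Delta\}$ and
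$l=\min\{\max\{|B|-f,0\},\Delta\}$. Then $\Gamma(A,B)\ge kl$,
$d(A)\le D_k+3D_f$ and $d(B)\le D_l+3D_f$, which gives the bound. If
$|B|\ge\Delta+f$, then $\Gamma(\{i\},B)\ge d_i$ for all $i$, so shrinking $A$
does not increase $s(A,B)$. Hence, when $A=B$ is large, we may shrink $A$ and
then $B$ to size $\Delta+f$.

(b) Delete the vertices of degree zero, so that $f\le D_f$. For disjoint sets
$S$ and $U$, consider the components $K$ of the graph of allowed pairs outside
$S\cup U$. Let $q$ count those for which $d(K)+\Gamma(K,U)$ is odd. Tutte's
factor theorem~\cite{Tutte} says that a realisation exists if and only if
$d(S)-d(U)+\Gamma(U,\overline S)\ge q$ for all such $S,U$. The left side equals
$s(U,\overline S)$. It has the parity of $q$, since $M$ is even. Also $q\le f$,
because no pair from different components is allowed.

If $|\overline S|\le\Delta+3f$, then (a) gives $s(U,\overline S)\ge f$. Otherwise
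$s(U,\overline S)\ge2f|U|$, which suffices if $U\ne\emptyset$. If $U=\emptyset$,
the allowed graph on $\overline S$ is connected, as it has more than $2f$
vertices. Then $q\le1$, and parity gives the inequality.
\end{proof}

An $r$-near instance has maximum degree at most $\Delta+r$. Its slack is at
least $s-\tO(m)$, and its value of $D_f$ is at most $D_f+\tO(m)$. So every
$r$-near instance has a realisation, and for it the bound in
Lemma~\ref{lem:slack}(a) is at least $s/2$.

\begin{lemma}\label{lem:couple}
Let $G$ and $G'$ be uniform realisations of any two realisable instances $\I$
and $\I'$ at distance $k$. For each vertex $v$, the neighbourhoods of $v$ in $G$
and $G'$ can be coupled so that they always differ in at most $5k$ vertices. In
particular,
\begin{equation}\label{eq:star}
\sum_{j=1}^n|P_{vj}(\I)-P_{vj}(\I')|\le5k.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that the forbidden graphs agree, and let $\bfg,\bfg'$ be the
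degree sequences. Sample $G$ and $G'$ independently. Colour $G\setminus G'$ red
and $G'\setminus G$ blue. At each vertex $w\ne v$, pair as many red edges as
possible with blue edges, uniformly at random. Let $\mathcal S$ record
$G\cap G'$, the uncoloured graph $G\triangle G'$, and the pairings.

The number of possible pairings at $w$ depends only on $g_w-g'_w$ and the degree
of $w$ in $G\triangle G'$. So, given $\mathcal S$, the colouring is uniform among
those in which paired edges have different colours and each vertex $w$ has red
degree minus blue degree equal to $g_w-g_w'$. The pairings split $G\triangle G'$
into alternating trails, which meet $v$ only at their ends. There are three
kinds.
\begin{enumerate}
\item[(i)] A trail with an end other than $v$ has a forced colouring. There are
at most $k-|g_v-g'_v|$ such trails, and each has at most one edge at $v$.
\item[(ii)] Closed trails missing $v$, and trails of even length from $v$ to $v$,
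have two colourings each. These are chosen uniformly and independently of
everything else.
\item[(iii)] A trail of odd length from $v$ to $v$ has end edges of the same
colour. The numbers $x$ and $y$ of red-ended and blue-ended trails are
determined by $\mathcal S$, and $2|x-y|\le k$. The red-ended trails form a
uniformly random $x$-subset.
\end{enumerate}
Given $\mathcal S$, choose two colourings, each with this conditional law. Make
them opposite on the trails in (ii). In (iii), make the red-ended set of the
first and the blue-ended set of the second nested. Read $G$ from the first
colouring and $G'$ from the second. Their neighbourhoods at $v$ differ in at
most $k+2|x-y|\le2k$ vertices.

If the forbidden graphs differ, first reveal the at most $k$ pairs on which they
differ. The remaining instances have a common forbidden graph and are at
distance at most $2k$. This gives the bound $k+4k$.
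\end{proof}

Given the edges at $v$, the graphs $G-v$ and $G'-v$ are uniform realisations of
instances at distance $O(k)$. So we can apply the lemma again, and couple two
neighbourhoods with $O(k)$ differences.

\begin{lemma}\label{lem:add}
If $uv$ is allowed in an $r$-near instance $\I=(\bfg,F')$, then
$P_{uv}(\I)\le2g_ug_v/s$. If it is also allowed in the centre, then
$P_{uv}(\I)=P_{uv}+\tO(\eps)$.
\end{lemma}

\begin{proof}
For a realisation $G$ of $\I$, let $A_0$ and $B_0$ be the neighbourhoods of $u$
and $v$ in $G-uv$. Put $A=A_0\cup F'[u]\cup\{v\}$ and $B=B_0\cup F'[v]\cup\{u\}$.
Let $S^+$ count the allowed non-edges in $A_0\times B_0$, and let $S^-$ count
the edges in $\overline A\times\overline B$. By \eqref{eq:slack} and
Lemma~\ref{lem:slack} for $\I$,
\[
S^++S^-\ge s-O(D_f)-\tO(m)\ge s/2.
\]
Suppose $g_ug_v>0$. Then $uv$ can be present or absent, by
Lemma~\ref{lem:slack}(b). Put $\tau^+=\ex(S^+\mid uv\notin G)$ and
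$\tau^-=\ex(S^-\mid uv\in G)$. Counting the switchings that replace $uv,ij$ by
$ui,vj$ gives
\[
P_{uv}(\I)=\frac{\tau^+}{\tau^++\tau^-}.
\]
Since $S^+\le g_ug_v$, we have $\tau^+\le g_ug_v$ and $\tau^-\ge s/2-g_ug_v$.
The first assertion follows.

Under either conditioning, $G-uv$ is a uniform realisation of an $(r+3)$-near
instance in which $uv$ is forbidden. For the second assertion it is enough to
show that $\ex S^\pm$ differ by $\tO(m)$ between any two such instances. Couple
the neighbourhoods of $u$ and $v$ with $O(r)$ differences, condition on them,
and delete $u$ and $v$. Each of $A_0,B_0,A,B$ has $\tO(m)$ elements, and its two
versions differ in $O(r)$ elements. Changing one element changes $S^\pm$ by
$\tO(m)$, so we may use the same sets in both graphs. In terms of the adjacency
matrix $X$ and the parameters of the remaining graph,
\[
S^+=\Gamma(A_0,B_0)-\sum_{A_0\times B_0}X_{ij},\qquad
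S^-=M-d(A)-d(B)+\sum_{A\times B}X_{ij}.
\]
The deterministic terms change by $O(r)$. By \eqref{eq:star}, the expected sums
change by $O(r|A|)$, as required.

Finally, if $g_ug_v=0$ then $P_{uv}(\I)=0$, while
$P_{uv}\le2d_ud_v/s=\tO(\eps)$.
\end{proof}

\section{Aligned instances}\label{sec:geom}

Call the centre \emph{aligned} if there are reals $\beta_1,\dots,\beta_n$ such
that $|\logit P_{ij}-\beta_i-\beta_j|<1$ for every allowed $ij$. We assume this
here and in Section~\ref{sec:stable}. After perturbing and relabelling, we may
suppose that $\beta_1>\dots>\beta_n$ and that the $2n$ numbers $\pm\beta_i$ are
distinct.

Each vertex $i$ gives two \emph{points} on the real line: a \emph{row} $i^+$ at
$\beta_i$ and a \emph{column} $i^-$ at $-\beta_i$. The \emph{weight} between
$i^+$ and $j^-$ is $W_{ij}=P_{ij}(1-P_{ij})$. Put
$W(A,B)=\sum_{A\times B}W_{ij}$ and $V_i=\sum_jW_{ij}\le d_i$. Reflection in the
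origin exchanges rows with columns and preserves weights, so every statement
below has a mirror image. With $\sigma(x)=\min\{1,e^x\}$, allowed pairs satisfy
\[
P_{ij}\asymp\sigma(\beta_i+\beta_j),\qquad
1-P_{ij}\asymp\sigma(-\beta_i-\beta_j),\qquad
W_{ij}\asymp e^{-|\beta_i+\beta_j|}.
\]
Thus $W_{ij}\asymp P_{ij}$ if $i^+$ is left of $j^-$, and
$W_{ij}\asymp1-P_{ij}$ otherwise.

For a real number $t$, which will be clear from the context, put
\[
a_i=e^{-|\beta_i-t|},\qquad b_j=e^{-|\beta_j+t|},\qquad
a(A)=\sum_{i\in A}a_i,\qquad |a|=a([n]),
\]
and define $b(B)$ and $|b|$ similarly. Every allowed pair has
$a_ib_j=O(W_{ij})$, and $a_ib_j\asymp W_{ij}$ if $t$ is between $i^+$ and $j^-$.
The word ``between'' always includes the endpoints. The first lemma says that
forbidden pairs are unimportant in a rectangle of large weight.

\begin{lemma}\label{lem:spread}
Suppose $\sum_{A\times B}a_ib_j=\Omega(s)$. Then any $f$ terms form an $O(\eta)$
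share of $a(A)$, and $b_j\,a(A)=O(V_j)$ for every $j$. The same holds with rows
and columns exchanged.
\end{lemma}

\begin{proof}
Let $x$ and $y$ be the shares of $a(A)$ and $b(B)$ formed by their $f$ largest
terms. For every $j$,
\begin{equation}\label{eq:share}
(1-x)a(A)b_j\le\sum_{i\in A\setminus F[j]}a_ib_j=O(V_j).
\end{equation}
Summing over the columns that define $y$ gives $(1-x)y\,a(A)b(B)=O(D_f)$. The
allowed pairs that use one of these columns, or one of the rows that define $x$,
contribute $O(D_f)$ to the sum in the hypothesis. So
$(1-x)(1-y)a(A)b(B)=\Omega(s)$. Hence $y=O(\eta)$, and likewise $x=O(\eta)$. Now
\eqref{eq:share} gives the second assertion.
\end{proof}

Let
\[
T=\max\{0,\min\{\beta_1,-\beta_m\}\}.
\]
This makes sense because $D_f<s\le M-D_\Delta$ implies $n>m$. A vertex $i$ is
\emph{high} if $\beta_i>T$, \emph{low} if $\beta_i<-T$, and \emph{middle}
otherwise. If $T>0$ then at most $m$ vertices are not low. If $T=0$ then there
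are no middle vertices. Call $i$ \emph{light} if $\beta_i+\beta_1<\log\theta$,
and \emph{heavy} otherwise. Let $L$ and $\cH$ be the sets of light and heavy
vertices. A light vertex $i$ is low, and it has $P_{ij}=O(\theta)$ for all $j$.
Points inherit these names from their vertices.

\begin{lemma}\label{lem:range}
\begin{enumerate}
\item[(a)] If $|t|\le T$, then the pairs with $t$ between their row and column
have total weight $\Omega(s)$. So Lemma~\ref{lem:spread} applies with $A=B=[n]$.
\item[(b)] A high column $j^-$ sends an $\Omega(1)$ share of its weight to rows
that are not low. Consequently $V_j\asymp b_j|a|$ at $t=-T$.
\item[(c)] We have $|\cH|=O(m/\theta)$, and $V_u=\Omega(\theta/\eps)$ for every
$u\in\cH$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $A=\{i:\beta_i>t\}$ and $B=\{j:-\beta_j<t\}$. If $T>0$ then
$|A|,|B|\le m$, and if $T=0$ then $A=B$. So $s(A,B)\ge s/2$. With $X=P$, each
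term in \eqref{eq:slack} is $O(W_{ij})$ and belongs to a pair of the stated kind.

(b) As a high vertex exists, $T\ge-\beta_m$. So at least $\Delta\ge d_j$ allowed
partners of $j$ are not low. Hence the sum of $P_{ij}$ over low $i$ is at most
the sum of $1-P_{ij}$ over these partners, and for them
$1-P_{ij}\asymp W_{ij}\asymp a_ib_j$. The lower bound on $V_j$ comes from
Lemma~\ref{lem:spread}.

(c) The bound on $|\cH|$ follows from
\begin{equation}\label{eq:top}
\sum_{i=1}^n\sigma(\beta_i+\beta_1)=O(d_1+f)=O(m).
\end{equation}
For $u\in\cH$ put $t=\max\{\beta_u,-\beta_1\}$, so that
$1\le e^{t-\beta_u}\le1/\theta$. Take two independent realisations. Let $A$ be
the set of neighbours $i$ of vertex $1$ with $\beta_i\ge t$ in the first, and
let $B$ be the neighbourhood of $u$ in the second. Put $x_i=\pr(i\in A)$. Taking
expectations in \eqref{eq:slack}, with $X=P$, gives
\[
s/2\le\sum_{i,j}\big(x_iP_{uj}(1-P_{ij})+(1-x_i)(1-P_{uj})P_{ij}\big).
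\]
The terms with $i\in F[1]$ or $j\in F[u]$ add up to at most $2D_f$. For the
other terms, $x_i\le\sigma(\beta_i-t)$ and $1-x_i=O(\sigma(t-\beta_i))$. So each
of them is at most a constant times
\[
\sigma(t-\beta_i)\,\sigma(-\beta_u-\beta_j)\,\sigma(\beta_i+\beta_j)
=e^{t-\beta_u}\sigma(\beta_i-t)\,\sigma(\beta_u+\beta_j)\,\sigma(-\beta_i-\beta_j).
\]
Both $\sigma(\beta_i+\beta_j)$ and $\sigma(\beta_i-t)$ are at most
$\sigma(\beta_i+\beta_1)=O(P_{1i})$. Use the left side if $\beta_u+\beta_j>0$,
and the right side otherwise. In both cases the term is
$O(P_{1i}W_{uj}/\theta)$. Hence $s=O(\Delta V_u/\theta)$.
\end{proof}

A \emph{block} is a pair $(A,B)$ with $W(A,B)=\Omega(s)$ such that the rows of
$A$ lie all to the left, or all to the right, of the columns of $B$. Its
\emph{core} is the closed interval of $t\in[-T,T]$ lying between these two sets.
Lemma~\ref{lem:spread} applies to a block at each $t$ in its core. A block and
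its core are \emph{ordinary} if $A\cup B$ contains no low vertex.

\begin{lemma}\label{lem:cover}
If $T>0$, there is a family of blocks whose cores form a minimal cover of
$[-T,T]$, with the following properties. At most four blocks are not ordinary,
and these have their rows on the left. The sum of $|A|+|B|$ over the ordinary
blocks is at most $4m$.
\end{lemma}

\begin{proof}
Let $|t|\le T$. By Lemma~\ref{lem:range}(a), one of the rectangles
\[
\{i:\beta_i\le t\}\times\{j:-\beta_j\ge t\},\qquad
\{i:\beta_i\ge t\}\times\{j:-\beta_j\le t\}
\]
has $\sum a_ib_j\ge2c_0s$, for an absolute constant $c_0>0$. Suppose it is the
first, on which $a_ib_j=e^{\beta_i}e^{\beta_j}$. Put
$Q(x)=\sum_{\beta_i\le x}e^{\beta_i}$, and for $k\in\mathbb Z$ define
\[
A_k=\{i:2^{k-1}<Q(\beta_i)\le2^k\},\qquad
B_k=\{j:c_0s2^{-k-1}<Q(\beta_j)\le c_0s2^{-k}\}.
\]
Since $Q(t)Q(-t)\ge2c_0s$, some $k$ satisfies $Q(t)\ge2^k$ and
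$Q(-t)\ge c_0s2^{-k}$. Then $A_k\times B_k$ lies in the rectangle. For
$\beta_i\le t$, Lemma~\ref{lem:spread} gives $e^{\beta_i}Q(-t)=O(d_i)$, so
$e^{\beta_i}=O(2^kd_i/s)$. Hence $\sum_{i\in A_k}e^{\beta_i}\asymp2^k$, and any
$f$ terms form an $O(\eta)$ share of this sum. Similarly
$\sum_{j\in B_k}e^{\beta_j}\asymp s2^{-k}$. So $(A_k,B_k)$ is a block whose core
contains $t$. For the second rectangle use the same construction with
$-\beta,-t$ in place of $\beta,t$. It produces only ordinary blocks.

Choose a minimal subcover. In each construction the sets $A_k$ are disjoint, and
so are the sets $B_k$. This gives the bound $4m$. At most one $A_k$ contains
both low vertices and others. If all of $A_k$ is low, then the core starts at
$-T$, and a minimal cover has only one such core. The same holds for the sets
$B_k$, so at most four blocks are not ordinary.
\end{proof}

We fix this family. For the core $K$ of an ordinary block $(A,B)$ put
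$\eps_K=(|A|+|B|)/s$, and for the other cores put $\eps_K=\eps$. Then
$\sum_K\eps_K\le8\eps$. Every endpoint of a core is the position of a middle
point, so two cores that intersect share a middle point.

\section{Stability of ratios}\label{sec:stable}

A \emph{base} $\B=(\bfg,F')$ is defined like an instance, except that its degree
sum is odd. Identify $i^+$ with the unit vector $e_i$ and $i^-$ with $-e_i$.
Adding a point $\alpha$ to $\bfg$ gives an instance $\B+\alpha$, unless
$\alpha=j^-$ and $g_j=0$. For an $r$-near base this exception can only involve a
light $j$, by Lemma~\ref{lem:range}(c). Define
\[
Z(\bfg,F')=N(\bfg,F')\prod_{i\in L}g_i!,\qquad
\psi_\B(\alpha)=\log Z(\B+\alpha).
\]

Given two $r$-near bases $\B$ and $\B'$, we write $h=\psi_\B-\psi_{\B'}$. For a
set $X$ of points, take the maximum of $|h(\alpha)-h(\gamma)|$ over all such
bases and all $\alpha,\gamma\in X$ at which $h$ is defined. Let $\rho_r(X)$ be
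the smaller of this maximum and $1$. Write $\rho_r$ when $X$ contains all
points, and identify a core with the set of points in it.

\begin{lemma}\label{lem:stable}
If $\theta$ is small enough, then $\rho_5\le C(\theta)\eps$.
\end{lemma}

Call a quantity \emph{negligible} if it is $O(\theta\rho_{r+O(1)})+\tO(\eps)$.
Call $X$ a \emph{cluster} if $\rho_r(X)$ is negligible for each $r$. We shall
show that all points together form a cluster. Negligible terms are added, and
the radius is increased, only a bounded number of times in succession. So the
conclusion holds with uniform constants for $r\le\log^2(1/\eps)$.

Two clusters that share a heavy point have a cluster as their union. The mirror
image $-X$ satisfies $\rho_r(-X)\le\rho_{r+2}(X)$, because
\[
\psi_\B(-\alpha)-\psi_\B(-\gamma)
=\psi_{\B-\alpha-\gamma}(\gamma)-\psi_{\B-\alpha-\gamma}(\alpha)
\qquad(\alpha\ne\gamma).
\]
When two bases or instances are compared, a vertex is \emph{touched} if, in one
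of them, its degree or its set of allowed partners differs from that in the
centre. There are $O(r)$ touched vertices.

We use three exact identities. If $ij$ is allowed in $\B$ and $g_j>0$, then
deleting the edge $ij$ gives
\begin{equation}\label{eq:I1}
N(\B+e_i)\,P_{ij}(\B+e_i)=N(\B-e_j)\,\big(1-P_{ij}(\B-e_j)\big).
\end{equation}
Next let $ij$ be allowed in an instance $\I=(\bfg,F')$ with $g_ig_j>0$. Put
$\nu_i=g_i$ for light $i$, and $\nu_i=1$ for heavy $i$. Then
\begin{equation}\label{eq:I2}
\logit P_{ij}(\I)=\psi_\B(j^-)-\psi_\B(i^+)+\log(\nu_i\nu_j),
\qquad\text{where }\B=(\bfg-e_i,F'\cup\{ij\}).
\end{equation}
Finally, for $u\ne w$ let $Y_{uw}$ count the neighbours $j$ of $u$ for which
$wj$ is an allowed non-edge. Replacing $uj$ by $wj$ gives
\begin{equation}\label{eq:I3}
N(\B+e_u)\,\ex_{\B+e_u}Y_{uw}=N(\B+e_w)\,\ex_{\B+e_w}Y_{wu}.
\end{equation}

For heavy $i$ and $j$, define $q_{ij}(\B)$ by
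$\logit q_{ij}(\B)=\psi_\B(j^-)-\psi_\B(i^+)$. If $ij$ is allowed in $\B$, then
\eqref{eq:I1} says that
$q_{ij}=(1-q_{ij})P_{ij}(\B+e_i)+q_{ij}P_{ij}(\B-e_j)$. Apply \eqref{eq:star} at
$i$ to the first probability, and at $j$ to the second. For $A,B\subseteq\cH$ we
obtain
\begin{equation}\label{eq:l1}
\sum_{A\times B}|q_{ij}(\B)-P_{ij}|=O\big(r(|A|+|B|)\big).
\end{equation}

\subsection{Heavy points}

\begin{claim}\label{cl:same}
Let $u^+$ and $w^+$ be heavy rows, and let $B$ be a set of columns, none of them
between $u^+$ and $w^+$. If
$\lambda=\sum_{j\in B}\min\{W_{uj},W_{wj}\}\ge\theta^2/\eps$, then
$\rho_r(\{u^+,w^+\})=\tO(1/\lambda)$.
\end{claim}

\begin{proof}
Let $G$ be a uniform realisation of the centre, and let $j\in B$ be allowed with
both $u$ and $w$. If $j^-$ is right of both rows, then Lemma~\ref{lem:add} gives
$\pr(wj\notin G\mid uj\in G)=\Omega(1)$. If it is left of both, then the same
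lemma gives $\pr(uj\in G\mid wj\notin G)=\Omega(1)$. So
$\ex Y_{uw}=\Omega(\lambda)$, and likewise $\ex Y_{wu}=\Omega(\lambda)$. By
coupling the neighbourhoods of $u$ and $w$, we see that these expectations
change by $O(r)$ in $(r+1)$-near instances. Now use \eqref{eq:I3}.
\end{proof}

\begin{claim}\label{cl:core}
Every ordinary core $K$ satisfies $\rho_r(K)=\tO(\eps_K)$.
\end{claim}

\begin{proof}
Let $(A,B)$ be the block, and fix $t\in K$. Put
$A'=\{i\in A:a_i\ge a(A)/(2|A|)\}$, and define $B'$ similarly. These sets carry
at least half of $a(A)$ and $b(B)$, so $W(A',B')=\Omega(s)$ by
Lemma~\ref{lem:spread}.

A row in $K$ is at least as close to $B$ as any row of $A$. Hence any two rows
in $A'$ or in $K$ satisfy Claim~\ref{cl:same} with $\lambda=\Omega(s/|A|)$; by
Lemma~\ref{lem:spread}, their forbidden columns carry only an $O(\eta)$ share of
$b(B)$. So $h$ varies by $\tO(\eps_K)$ on these rows. The same holds on the
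columns in $B'$ or in $K$.

By \eqref{eq:l1}, some allowed $(i,j)\in A'\times B'$ has
\[
|q_{ij}(\B)-P_{ij}|+|q_{ij}(\B')-P_{ij}|=\tO(\eps_K)\,W_{ij}.
\]
For this pair $h(i^+)-h(j^-)=\tO(\eps_K)$, which connects the rows to the
columns.
\end{proof}

\begin{claim}\label{cl:attach}
If a heavy point $\alpha$ sends weight at least $\theta^2/\eps$ to a cluster
$X$, then $X\cup\{\alpha\}$ is a cluster.
\end{claim}

\begin{proof}
By reflection we may take $\alpha=u^+$. Suppose that half of this weight goes to
columns on the right of $u^+$. Fix $\B$ and $\B'$. The touched columns receive
weight $O(r)$ from $u^+$. So by \eqref{eq:star} there is an untouched $j^-\in X$
on the right, with $uj$ allowed, such that $P_{uj}(\B+e_u)$ and
$P_{uj}(\B'+e_u)$ are both $(1+\tO(\eps))P_{uj}$. By Lemma~\ref{lem:add},
$1-P_{uj}(\B-e_j)$ and $1-P_{uj}(\B'-e_j)$ are both $(1+\tO(\eps))(1-P_{uj})$.
As $j$ has the same degree in the two bases, \eqref{eq:I1} gives
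$h(u^+)-h(j^-)=\tO(\eps)$.

Otherwise half of the weight goes to the left. Argue in the same way with the
row $j^+$ and the column $u^-$ in \eqref{eq:I1}. This time \eqref{eq:star}
controls $1-P_{uj}(\B-e_u)$, and Lemma~\ref{lem:add} controls $P_{uj}(\B+e_j)$.
We find $j^-\in X$ with $h(u^-)-h(j^+)=\tO(\eps)$. So $(-X)\cup\{u^-\}$ is a
cluster, and we reflect it.
\end{proof}

\subsection{Light points}

Let $L^+$ and $L^-$ be the sets of light rows and light columns.

\begin{claim}\label{cl:light}
\begin{enumerate}
\item[(a)] $L^+$ and $L^-$ are clusters.
\item[(b)] If $W(L,L)\ge\theta s$, then $L^+\cup L^-$ is a cluster.
\item[(c)] If $d(L)=O(\theta s)$ and the heavy points form a cluster, then all
points form a cluster.
\end{enumerate}
\end{claim}

\begin{proof}
For light $u$ and an $r$-near instance $\I$ with $g_u>0$, put
$\pi_j=P_{uj}(\I)/g_u$. This is a probability vector, and
$\pi_j\le2g_j/s=\tO(\eps)$ by Lemma~\ref{lem:add}. We first observe the
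following.
\begin{quote}
$(*)$ Let $\phi_j\in[0,1]$ be fixed. If $\sum_j\pi_j\phi_j=O(\theta)$ in two such
instances, then the difference between the two sums is negligible.
\end{quote}
This is trivial if $\rho_{r+2}=1$. Otherwise, \eqref{eq:I2} and
Lemma~\ref{lem:add} show that $\pi_j$ changes by a factor
$1+O(\rho_{r+2})+\tO(\eps)$ when $j$ is untouched. The touched $j$ contribute
$\tO(\eps)$. This proves $(*)$.

(a) Let $u,w\in L$ be distinct. Put $\phi_j=1$ for $j\in F[w]$, and
$\phi_j=P_{wj}$ otherwise. In the instance $\B+e_u$, condition on the edge $uj$
and apply Lemma~\ref{lem:add} to $wj$, for each untouched $j$. With $\bfg$
denoting the degrees of $\B$, this gives
\[
\ex_{\B+e_u}Y_{uw}=(g_u+1)\Big(1-\sum_j\pi_j\phi_j+\tO(\eps)\Big).
\]
Here $\sum_j\pi_j\phi_j=O(\theta)+O(D_f/s)+\tO(\eps)=O(\theta)$. The same holds
with $u$ and $w$ exchanged. In \eqref{eq:I3}, the factors $g_u+1$ and $g_w+1$
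are absorbed by the factorials in $Z$. So $(*)$ shows that $h(u^+)-h(w^+)$ is
negligible. Reflection gives the result for $L^-$.

(b) Fix $\B$ and $\B'$. Since $|L|\ge\theta s/\Delta$, there is an untouched
$u\in L$. Put $\I=\B+e_u$ and $\I'=\B'+e_u$. The sum
$\sum_{L\times L}P_{ij}=d(L)-\sum_{\cH\times L}P_{ij}$ is at least $\theta s$. By
\eqref{eq:star} and Lemma~\ref{lem:range}(c), it changes by $\tO(m)$ on passing
to $\I$ or $\I'$. Discarding the pairs that contain $u$ or a touched vertex
costs a further $\tO(m)$. So the sums over the remaining pairs, in $\I$ and in
$\I'$, have ratio $1+\tO(\eps)$.

For a remaining pair, \eqref{eq:I1} gives
\[
P_{ij}(\I)=d_id_j\,\big(1-P_{ij}(\I-e_i-e_j)\big)\,
\frac{Z(\I-e_i-e_j)}{Z(\I-e_i-e_u)}\cdot
\frac{Z(\B-e_i)}{Z(\B-e_u)}\cdot\frac{Z(\B-e_u)}{Z(\B+e_u)}.
\]
When $\B$ is replaced by $\B'$, the logarithm of every factor except the last
changes negligibly, by Lemma~\ref{lem:add} and part (a). The last factor does
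not depend on $i$ or $j$. Hence $h(u^-)-h(u^+)$ is negligible.

(c) Let $u\in L$. In $\B+e_u$ we have $\sum_{j\in L}\pi_j=O(\theta)$. By $(*)$,
the sum of $\pi_j$ over untouched heavy $j$, which is $1-O(\theta)$, changes
negligibly when $\B$ is replaced by $\B'$. By \eqref{eq:I1} and
Lemma~\ref{lem:add}, its nonzero terms are
\[
\pi_j=(1+\tO(\eps))(1-P_{uj})\exp\big(\psi_\B(j^-)-\psi_\B(u^+)\big).
\]
So $h(u^+)$ is negligibly far from the values of $h$ on the heavy columns. Thus
$L^+$ and the heavy points form a cluster. Take the union with its mirror image.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:stable}}

\emph{Step 1: the points can be partitioned into $O(1)$ clusters.}
The light points give the clusters $L^+$ and $L^-$.

For the middle points we may assume $T>0$. Consider the union of the ordinary
cores. Each of its components is a cluster, by Claim~\ref{cl:core} and
$\sum\eps_K\le8\eps$. By minimality, no other core contains a component, so
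there are at most five components.

Now let $u^+$ be left of $w^+$ in the core of a block $(A,B)$ that is not
ordinary, and take $t=\beta_u\ge-\beta_1$. For $i\in A$ we have
$a_i\le\sigma(\beta_i+\beta_1)$. So $a(A)=O(m)$ by \eqref{eq:top}, and hence
$b(B)=\Omega(1/\eps)$. By Lemma~\ref{lem:spread}, Claim~\ref{cl:same} applies
with $\lambda=\Omega(1/\eps)$. So the rows in this core form a cluster, and by
reflection so do its columns.

Next consider the heavy points to the left of $t=-T$. Let $u^+$ and $w^+$ be two
such rows, with $u^+$ on the left, and suppose that $u^+$ sends an $\Omega(1)$
share of its weight to columns that are not high. Among these columns, those in
$F[w]$ receive $O(\eta a_u|b|)=O(\eta V_u)$, and the others have
$W_{wj}=\Omega(W_{uj})$. So Claim~\ref{cl:same} applies with
$\lambda=\Omega(V_u)=\Omega(\theta/\eps)$. Thus the heavy low rows that send at
most half of their weight to high columns form a cluster. By
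Lemma~\ref{lem:range}(b), the same argument with rows and columns exchanged
shows that the high columns form a cluster. Each remaining heavy low row forms a
cluster with the high columns, by Claim~\ref{cl:attach}. Comparing any two of
these rows with one high column shows that they also form a cluster. Reflection
deals with the points to the right of $T$.

\smallskip
\emph{Step 2: merging.}
First unite the parts $L^+$ and $L^-$ if $W(L,L)\ge\theta s$. Then, as long as
some heavy point sends weight at least $\theta^2/\eps$ to another part, unite
the two parts. By Claims~\ref{cl:attach} and~\ref{cl:light}(b), the final parts
are clusters. The total weight between different final parts is
\[
O(|\cH|\theta^2/\eps+\theta s)=O(\theta s).
\]

For $|t|\le T$, choose a row and a column independently, with probabilities
$a_i/|a|$ and $b_j/|b|$. By Lemmas~\ref{lem:range}(a) and~\ref{lem:spread}, they
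lie in different parts with probability $O(\theta)$. So one part $X_0$ carries a
$1-O(\theta)$ share of both distributions. The distributions are continuous in
$t$, so $X_0$ does not depend on $t$.

A middle point sends an $\Omega(1)$ share of its weight to $X_0$, as we see by
taking $t$ to be its position. So does a high column, by
Lemma~\ref{lem:range}(b), and likewise a high row. These weights are
$\Omega(\theta/\eps)$, which exceeds $\theta^2/\eps$. Hence all middle and high
points lie in $X_0$. Now take $t=-T$. As no column outside $X_0$ is high, a low
row $u^+$ sends weight
\begin{equation}\label{eq:out}
O(\theta a_u|b|)=O(\theta V_u)
\end{equation}
to the columns outside $X_0$. The same holds for low columns, with $t=T$. So
$X_0$ contains every heavy point.

If $X_0$ contains both $L^+$ and $L^-$, then it contains all points. If it
contains exactly one of them, then it contains a heavy point, since it has both
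rows and columns. In that case $X_0\cup(-X_0)$ is a cluster containing all
points. If it contains neither, then \eqref{eq:out} gives
$d(L)\asymp\sum_{u\in L}V_u\asymp W(L,\cH)=O(\theta s)$, and
Claim~\ref{cl:light}(c) applies.

\smallskip
\emph{Step 3: iteration.}
We have shown that, for an absolute constant $C$,
\[
\rho_r\le C\theta\rho_{r+C}+C(\theta)r^C\eps\qquad\text{for }r\le\log^2(1/\eps).
\]
Take $\theta\le1/(2C)$. Starting from $r=5$, apply this inequality
$\lceil\log_2(1/\eps)\rceil$ times, and bound the last $\rho$ by $1$. The series
$\sum_k2^{-k}(5+Ck)^C$ converges, so the lemma follows.\qed

\section{Proof of Proposition~\ref{prop:main}}\label{sec:final}

From now on $\theta$ is fixed, and implied constants may depend on it. We take
$c=\eta/3$. A realisation exists by Lemma~\ref{lem:slack}(b).

\subsection{Every good instance is aligned}

Suppose that the centre is $\eta$-good and aligned. Let $\psi_0$ belong to the
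base $(\bfd+e_1,F)$; it is defined at every point. Let $\I=(\bfg,F')$ be
$3$-near, and let $ij$ be allowed in $\I$ with $g_ig_j>0$. By \eqref{eq:I2} and
Lemma~\ref{lem:stable},
\begin{equation}\label{eq:form}
\logit P_{ij}(\I)=\psi_0(j^-)-\psi_0(i^+)+\log(\nu_i\nu_j)+O(\eps).
\end{equation}
Averaging this with the same formula for $ji$ shows that $\I$ is aligned,
provided that its degrees are positive.

A regular instance with $F=\emptyset$ is aligned, by symmetry. So it is enough
to join any $c$-good instance to a regular one through $\eta$-good instances, in
steps of distance at most $2$. First delete the edges of $F$ one at a time. Then,
while the largest and smallest degrees differ by at least two, move one unit
from the former to the latter. This increases no $D_k$, so the instance remains
$c$-good.

We reach degrees in $\{d-1,d\}$, with maximum $d$. As $d\le cs\le cd(n-d)$, we
have $n-d\ge1/c$. If the sequence is not regular, then $d\ge2$, and every
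sequence in $\{d-1,d\}^n$ has slack at least
\[
n(d-1)-d^2=(d-1)(n-d)-d\ge d/(3c)=d/\eta.
\]
Change the odd degrees, two at a time, to the even member of $\{d-1,d\}$. This
completes the path. Hence every $c$-good instance is aligned.

Part (b) of the proposition now follows from \eqref{eq:form}. A heavy vertex has
$g_i=(1+O(\eps))d_i$, by Lemma~\ref{lem:range}(c). So the odds of $ij$, divided
by $g_ig_j$, change by a factor $e^{O(\eps)}$. The same is true of $1-P_{ij}$,
by \eqref{eq:form} if $i$ and $j$ are both heavy, and by Lemma~\ref{lem:add}
otherwise.

\subsection{Comparison with the maximum entropy matrix}

Take the given $c$-good instance as the centre, and let $\xi_{ij}$ be the error
term in \eqref{eq:form} when $\I$ is the centre. Then
\begin{equation}\label{eq:xi}
|\xi_{ij}|\le\rho_5(\{i^+,j^-\})=O(\eps),\qquad
\sum_{i,j\text{ middle}}W_{ij}|\xi_{ij}|=O(m),
\end{equation}
where the second bound comes from \eqref{eq:l1}. Also $\rho_5(K)=O(\eps_K)$ for
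every core, by Claim~\ref{cl:core} and Lemma~\ref{lem:stable}.

Regard the allowed pairs $(i^+,j^-)$ as the edges of an electrical network, with
conductances $w_{ij}\asymp W_{ij}$. It is connected, since $M\ge s>2D_f$ implies
$n>2f$. Let $\chi$ be the potential of the unit current from $u^+$ to $v^-$, and
let $\iota_{ij}=w_{ij}(\chi(i^+)-\chi(j^-))$ be the current on an edge. We say
that a set of edges \emph{carries} the sum of $|\iota_{ij}|$ over the set.

\begin{lemma}\label{lem:flow}
$\sum_{i,j}|\iota_{ij}\xi_{ij}|=O(\eps)$.
\end{lemma}

\begin{proof}
For any real $\mu$, the edges leaving $\{\chi>\mu\}$ carry at most $1$, and so
do those leaving $\{\chi\ge\mu\}$. So the edges for which $\mu$ is between the
two end potentials carry at most $2$.

Let $|t|\le T$, and let $\mu=\mu(t)$ be a median of $\chi$ on the rows, weighted
by $a$. For each $j$, the allowed rows $i^+$ with $\mu$ between $\chi(i^+)$ and
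$\chi(j^-)$ have $a$-weight at least $|a|/3$, by Lemma~\ref{lem:spread}. Hence
$|a|\sum_jb_j|\chi(j^-)-\mu|=O(1)$. In particular, a median on the columns is
within $O(1/(|a||b|))$ of $\mu$. Repeating the argument with that median gives
\begin{equation}\label{eq:median}
|a|\sum_jb_j|\chi(j^-)-\mu(t)|+|b|\sum_ia_i|\chi(i^+)-\mu(t)|=O(1).
\end{equation}
It follows that
\begin{equation}\label{eq:cross}
\text{for each $|t|\le T$, the edges with $t$ between their ends carry $O(1)$.}
\end{equation}
We now split the edges into three classes.

\emph{Edges with an end outside $[-T,T]$, or at $u^+$ or $v^-$.} Take $t=-T$. By
\eqref{eq:median} and Lemma~\ref{lem:range}(b),
$\sum_{j\text{ high}}V_j|\chi(j^-)-\mu|=O(1)$. Kirchhoff's law at the low rows
then gives
\[
\sum_{i\text{ low}}V_i|\chi(i^+)-\mu|
=O\Big(1+\sum_{i\text{ low}}\sum_jW_{ij}|\chi(j^-)-\mu|\Big)=O(1),
\]
where we used $W_{ij}=O(a_ib_j)$ and \eqref{eq:median} for the columns that are
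not high. So the edges with both ends left of $-T$ carry $O(1)$, and the same
holds to the right of $T$. The edges at $u^+$ or $v^-$ carry at most $2$.
Together with \eqref{eq:cross}, this shows that the whole class carries $O(1)$.
It contributes $O(\eps)$, by \eqref{eq:xi}.

\emph{Other edges with both ends in one core.} Let $\alpha\ne u^+,v^-$ be a
point at position $t$ in the core of $(A,B)$. Kirchhoff's law at $\alpha$ and
\eqref{eq:median} give $\chi(\alpha)-\mu(t)=O(1/(|a||b|))=O(1/s)$. By
\eqref{eq:median}, the $a$-weighted mean of $\chi$ on the rows of $A$ is also
within $O(1/(a(A)|b|))=O(1/s)$ of $\mu(t)$. This mean is the same for all $t$ in
the core. So the edges in this class have $|\iota_{ij}|=O(W_{ij}/s)$. They
contribute $O(m/s)=O(\eps)$, by \eqref{eq:xi}.

\emph{The remaining edges.} The interval between the ends of such an edge is
covered by cores, and it lies in none of them. So every core that meets it has
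an endpoint in it. By the triangle inequality along these cores, $|\xi_{ij}|$ is
at most a constant times the sum of their $\eps_K$. Apply \eqref{eq:cross} at
the two endpoints of each core. This class contributes
$O(\sum_K\eps_K)=O(\eps)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}(a)]
Consider the matrices with entries in $[0,1]$, supported on the allowed pairs,
whose row sums and column sums are $\bfd$. We do not require symmetry. For
$\lambda\in[0,1]$, let $p^\lambda$ be the one that maximises
\[
\sum_{i,j}\big(\operatorname{Ent}(x_{ij})+(1-\lambda)\xi_{ij}x_{ij}\big).
\]
The matrix $P$ is feasible, and its allowed entries lie in $(0,1)$. So
$p^\lambda$ is unique and continuous in $\lambda$, and its allowed entries lie
in $(0,1)$. It is characterised among feasible matrices by the property that
$\logit p^\lambda_{ij}-(1-\lambda)\xi_{ij}$ is a function of $i$ plus a function
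of $j$. Thus $p^0=P$. By uniqueness $p^1$ is symmetric, so $p^1=p(\bfd,F)$.

For some function $\phi$ on the points we have
\[
\delta_{ij}:=\logit P_{ij}-\logit p^\lambda_{ij}
=\lambda\xi_{ij}+\phi(i^+)-\phi(j^-).
\]
Suppose that $\max|\delta_{ij}|\le1$. Then
$P_{ij}-p^\lambda_{ij}=w_{ij}\delta_{ij}$ for some $w_{ij}\asymp W_{ij}$. Given
an allowed pair $uv$, let $\iota$ be the unit current from $u^+$ to $v^-$ for
these conductances. The matrix $P-p^\lambda$ has zero row and column sums, so
\[
0=\sum_{i,j}w_{ij}\delta_{ij}\big(\chi(i^+)-\chi(j^-)\big)
=\sum_{i,j}\iota_{ij}\delta_{ij}
=\lambda\sum_{i,j}\iota_{ij}\xi_{ij}+\phi(u^+)-\phi(v^-).
\]
Hence $\delta_{uv}=\lambda\xi_{uv}-\lambda\sum_{i,j}\iota_{ij}\xi_{ij}=O(\eps)$,
by Lemma~\ref{lem:flow}.

So $\max|\delta_{ij}|\le1$ implies $\max|\delta_{ij}|=O(\eps)$, which is less
than $1/2$ when $\eta$ is small. This maximum is continuous in $\lambda$ and
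vanishes at $\lambda=0$. It is therefore $O(\eps)$ at $\lambda=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AASV} Y. Alimohammadi, N. Anari, K. Shiragur and T.-D. Vuong,
Fractionally log-concave and sector-stable polynomials: counting planar
matchings and more, \emph{Proceedings of STOC}, 2021.

\bibitem{BH} A. Barvinok and J. A. Hartigan, The number of graphs and a random
graph with a given degree sequence, \emph{Random Structures \& Algorithms} 42
(2013), 301--348.

\bibitem{CDS} S. Chatterjee, P. Diaconis and A. Sly, Random graphs with a given
degree sequence, \emph{Annals of Applied Probability} 21 (2011), 1400--1435.

\bibitem{CG} Z. Chen and Y. Gu, Fast sampling of $b$-matchings and $b$-edge
covers, \emph{Proceedings of SODA}, 2024.

\bibitem{GO} P. Gao and Y. Ohapkin, Subgraph probability of random graphs with
specified degrees and applications to chromatic number and connectivity,
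\emph{Random Structures \& Algorithms} 62 (2023); arXiv:2007.02216.

\bibitem{IM} M. Isaev and B. D. McKay, Complex martingales and asymptotic
enumeration, \emph{Random Structures \& Algorithms} 52 (2018), 617--661.

\bibitem{KTV} R. Kannan, P. Tetali and S. Vempala, Simple Markov-chain
algorithms for generating bipartite graphs and tournaments, \emph{Random
Structures \& Algorithms} 14 (1999), 293--308.

\bibitem{LMT} J. Larkin, B. D. McKay and F. Tian, Subgraphs in random graphs
with specified degrees and forbidden edges, arXiv:2510.24276, 2025.

\bibitem{LW} A. Liebenau and N. Wormald, Asymptotic enumeration of graphs by
degree sequence, and the degree sequence of a random graph, \emph{Journal of the
European Mathematical Society} 26 (2024), 1--40.

\bibitem{McKay} B. D. McKay, Subgraphs of random graphs with specified degrees,
\emph{Congressus Numerantium} 33 (1981), 213--223.

\bibitem{Meh} B. Mehrdad, Graphs versus loopless digraphs with a given degree
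sequence, and convergence of uniformly random graphs at every density,
arXiv:2611.02191, 2026.

\bibitem{Tutte} W. T. Tutte, The factors of graphs, \emph{Canadian Journal of
Mathematics} 4 (1952), 314--328.

\end{thebibliography}

\end{document}
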